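\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{DP}{Diameter problem for unitary ideals}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\E{\mathbb E}
\newcommand\cM{\mathcal M}
\newcommand\cD{\mathcal D}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\Id{\mathrm{Id}}
\newcommand\KF[2]{\|#1\|_{(#2)}}

\title[Distances between unitary ideals]{The Banach--Mazur distance between unitary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any two unitarily invariant norms on the space of $n\times n$ matrices are at Banach--Mazur distance at most $C\sqrt n$, where $C$ is a universal constant. This order, the fourth root of the dimension, is optimal. The result holds for real, complex and rectangular matrices, and is the non-commutative counterpart of a theorem of Tomczak-Jaegermann on symmetric spaces. The isomorphisms are centered Wishart-type operators built from tensor products of Gaussian matrices.
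\end{abstract}
\subjclass[2020]{46B07, 46B09, 47B10, 52A23, 60B20}
\keywords{Banach--Mazur distance; unitary ideals; Schatten classes; random matrices}

\maketitle

\section{Introduction}

Let $\F$ be $\R$ or $\C$, let $N\ge n\ge1$, and let $\cM_{N,n}(\F)$ be the space of $N\times n$ matrices over~$\F$. The singular values of a matrix $X$, in non-increasing order, form a vector $s(X)\in\R^n$. A norm $\|\cdot\|_E$ on $\R^n$ is called symmetric if it is invariant under permutations and sign changes of the coordinates. It induces the norm
\[
\|X\|_E:=\|s(X)\|_E
\]
on $\cM_{N,n}(\F)$, and the resulting space $S_E$ is the \emph{unitary ideal} associated with~$E$. By a theorem of von Neumann, every norm that is invariant under left and right multiplication by unitary matrices arises in this way, see \cite[Chapter~IV]{Bhatia}. The main examples are the Schatten norms and the Ky Fan norms,
\[
\|X\|_p:=\|s(X)\|_p,\qquad \KF Xk:=s_1(X)+\dots+s_k(X).
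\]
We write $S_p$ for the Schatten classes, and we also use the notation $\KF xk$ for vectors. The Euclidean structure on matrices is always that of $S_2$.

The Banach--Mazur distance between two normed spaces $V,W$ of the same dimension is
\[
d(V,W):=\inf\bigl\{\|T\|\,\|T^{-1}\| : T\colon V\to W\text{ a linear isomorphism}\bigr\}.
\]
In this paper we determine the order of the largest possible value of $d(S_E,S_F)$. Throughout, $a\lesssim b$ means that $a\le Cb$ for a universal constant~$C$.

\subsection{Distances between spaces with many symmetries.}

By John's theorem, two normed spaces of dimension $n$ are at distance at most $n$, and Gluskin~\cite{Gluskin81} showed that this order is attained. Symmetric spaces are much closer to each other. The distances between the spaces $\ell_p^n$ were estimated by Gurarii, Kadec and Macaev~\cite{GKM}. For arbitrary symmetric norms, Gluskin~\cite{Gluskin79} obtained the bound $\sqrt n$ up to a power of $\log n$, and Tomczak-Jaegermann~\cite{TJ83} proved in 1983 the optimal estimate $d(E,F)\lesssim\sqrt n$. The monograph~\cite{TJ89} gives an account of these results.

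For matrices, Tomczak-Jaegermann~\cite{TJ78} proved that $d(S_1,S_\infty)$ is of order $\sqrt n$ and that, for square matrices, $d(S_p,S_q)$ has the same order as $d(\ell_p^n,\ell_q^n)$. Further distances were estimated with random unitary operators by Benyamini and Gordon~\cite{BG} and by Davis, Milman and Tomczak-Jaegermann~\cite{DMT}. For a general pair of unitary ideals, the identity map gives $d(S_E,S_F)\le n$. These results lead to the following question which, as far as we know, has not been answered.

\begin{DP}
Is there a constant $C$ such that $d(S_E,S_F)\le C\sqrt n$ for every $n$ and all symmetric norms $E,F$ on $\R^n$?
\end{DP}

For the Schatten classes, one can always use either the identity or a Haar distributed unitary operator of $S_2$. These two maps do not suffice in general. Take $N=n$, and compare the operator norm with the $k$-th Ky Fan norm. The identity has distortion~$k$. A Haar operator and its inverse typically send a given unit vector of $S_2$ to a matrix with trace norm of order $\sqrt n$, which forces a distortion $\gtrsim\sqrt{nk}\cdot\sqrt n/k$. For $k=\lfloor n^{2/3}\rfloor$, both distortions are at least of order $n^{2/3}$.

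\subsection{Results.}

Our main theorem answers the question positively.

\begin{theorem}[Diameter of the family of unitary ideals]\label{thm:main}
There is a universal constant $C$ such that, for $\F\in\{\R,\C\}$, all $N\ge n\ge1$ and all symmetric norms $E,F$ on $\R^n$, the corresponding unitary ideals on $\cM_{N,n}(\F)$ satisfy
\[
d(S_E,S_F)\le C\sqrt n.
\]
\end{theorem}

The order is optimal for all $N\ge n$: the space $S_1$ contains $\ell_1^n$, so $d(S_1,S_2)\ge\sqrt n$.

The proof rests on the existence of well-conditioned operators that spread the singular values of \emph{every} rank-one matrix according to a prescribed profile. Let $\cD_n$ be the cone of non-negative, non-increasing vectors of~$\R^n$. We call the format $(N,n)$ \emph{regular} if $n=q^2$ for an integer $q$ that divides $N$.

\begin{theorem}[Operators with a prescribed profile]\label{thm:profile}
There is a universal constant $K$ with the following property. Let $(N,n)$ be regular and let $\sigma\in\cD_n$ satisfy $\|\sigma\|_2=1$. Then there is a self-adjoint operator $T$ on $\cM_{N,n}(\C)$ such that:
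\begin{enumerate}[label=(\roman*)]
\item $K^{-1}\|X\|_2\le\|TX\|_2\le K\|X\|_2$ for every matrix $X$;
\item $\KF{TX}k\le K\KF\sigma k$ for every $k\le n$ and every matrix $X$ of rank one with $\|X\|_2=1$.
\end{enumerate}
\end{theorem}

For instance, if $\sigma$ has $m$ equal non-zero coordinates, then $T$ maps each normalized rank-one matrix to a matrix with operator norm at most $K/\sqrt m$ and trace norm at most $K\sqrt m$. The identity does this for $m=1$, and a typical Haar operator for $m=n$. The content of the theorem lies in the intermediate profiles.

Theorem~\ref{thm:main} also applies to Hermitian matrices.

\begin{corollary}[Hermitian matrices]
For all symmetric norms $E,F$ on $\R^n$, the norms $\|\cdot\|_E$ and $\|\cdot\|_F$ on the real vector space of complex Hermitian $n\times n$ matrices are at Banach--Mazur distance at most $16C\sqrt n$.
\end{corollary}

\noindent
To see this, write a Hermitian matrix as $X+iY$, with $X$ real symmetric and $Y$ real antisymmetric. Both $\|X+iY\|_E$ and $\|X+Y\|_E$ lie between $\max(\|X\|_E,\|Y\|_E)$ and twice this number. Hence the bijection $X+iY\mapsto X+Y$ onto $\cM_{n,n}(\R)$ has distortion at most $4$, for $E$ as well as for $F$.

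\subsection{Strategy of proof.}

We look for an isomorphism $T\colon S_E\to S_F$ that is well conditioned on $S_2$, so that its inverse can be estimated through the Euclidean norm. The operator $T$ is adapted to the vectors at which $E^*$ and $F$ touch the Euclidean norm. This general plan comes from the commutative theory~\cite{Gluskin79,TJ83}. We show that either the identity has distortion $O(\sqrt n)$, or an operator given by Theorem~\ref{thm:profile} does.

The main difficulty is to construct that operator. A normalized random sum $X\mapsto\sum_{i\le m}a_iXb_i^{\mathsf T}$ spreads rank-one matrices over $m$ singular values, but one cannot expect it to be well conditioned, just as a square Gaussian matrix is not. We use instead an operator $A$ of this form, with $r$ terms, defined on a space of \emph{smaller} matrices. It is then close to an isometric embedding, and $AA^*$ is close to a projection whose rank is a small fraction $\rho$ of the dimension. We expand $AA^*$ and delete the $r$ diagonal terms. Their sum is comparable to $\rho\,\Id$, so the deletion moves the eigenvalue $0$ to about $-\rho$, and the resulting operator is invertible. The remaining $r(r-1)$ terms spread each rank-one matrix over about $r^2$ singular values. This last estimate is a random matrix analogue of Haagerup's inequality~\cite{Haagerup} for words of length two.

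A general profile is obtained by adding independent operators of this kind, for several dyadic values of~$r$. The spectral estimates rely on inequalities of Haagerup and Thorbj\o rnsen~\cite{HT}.

\subsection{Organization of the paper.}

Section~\ref{sec:reduction} deduces the distance estimate, for regular formats, from Theorem~\ref{thm:profile}. Section~\ref{sec:random} defines the random operators and proves the two bounds that they satisfy. Both theorems are proved in Section~\ref{sec:proofs}. A lemma on the choice of the dyadic scales, which is needed to avoid logarithmic losses, is proved last, in Section~\ref{sec:scales}.

\section{Reduction to rank-one matrices}\label{sec:reduction}

We use the following standard facts, see \cite[Chapter~IV]{Bhatia}. The dual of $S_E$ is $S_{E^*}$. If $\KF xk\le\KF yk$ for all $k$, then $\|x\|_E\le\|y\|_E$ for every symmetric norm (Ky Fan's dominance principle). Finally, $\KF xk$ is non-decreasing in $k$ and $\KF xk/k$ is non-increasing.

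Fix two symmetric norms $E,F$ and put $Q(x):=\|x\|_F/\|x\|_E$. The distortion of the identity map between $S_E$ and $S_F$ is the supremum of $Q(x)/Q(x')$ over non-zero $x,x'\in\cD_n$.

\begin{lemma}[Flat vectors]\label{lem:flat}
Let $1\le h\le m\le n$. If the non-zero vectors $x,x'\in\cD_n$ are constant on $\{1,\dots,h\}$ and vanish beyond the index $m$, then $Q(x)/Q(x')\le m/h$.
\end{lemma}

\begin{proof}
The ratio $t_k:=\KF xk/\KF{x'}k$ is constant for $k\le h$ and for $k\ge m$. For $h\le k\le l\le m$, both $\KF xl/\KF xk$ and $\KF{x'}l/\KF{x'}k$ belong to $[1,m/h]$. Thus $\max t_k\le(m/h)\min t_k$. By dominance, $\|x\|_F\le(\max t_k)\|x'\|_F$ and $\|x\|_E\ge(\min t_k)\|x'\|_E$.
\end{proof}

\begin{lemma}[Partial sums]\label{lem:sums}
Let $x\in\cD_n$ and $1\le a\le b\le n$ satisfy $\sum_{i=a}^bx_i^2\ge\frac14$. Then, for every $k\le n$,
\[
\KF xk\gtrsim\min\bigl(\sqrt a,\,k/\sqrt b\bigr).
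\]
\end{lemma}

\begin{proof}
We have $x_i\le\KF xk/\min(i,k)$ for every $i$. Hence
\[
\frac14\le\KF xk^2\sum_{i=a}^b\Bigl(\frac1{i^2}+\frac1{k^2}\Bigr)\le\KF xk^2\Bigl(\frac2a+\frac b{k^2}\Bigr).\qedhere
\]
\end{proof}

\begin{proposition}[From profiles to distances]\label{prop:reduction}
Assume Theorem~\ref{thm:profile}. If $\F=\C$ and $(N,n)$ is regular, then $d(S_E,S_F)\lesssim\sqrt n$.
\end{proposition}

\begin{proof}
We argue in three steps.

\smallskip\noindent
1) \emph{Contact vectors.} Multiply the two norms by constants so that
\begin{equation}\label{eq:normalization}
\|x\|_E\le\|x\|_2\le\|x\|_F\qquad(x\in\R^n),
\end{equation}
both inequalities being sharp. Then there are $y,z\in\cD_n$ with
\[
\|y\|_2=\|y\|_{E^*}=1,\qquad \|z\|_2=\|z\|_F=1.
\]
Write $Y_k:=\KF yk$ and $Z_l:=\KF zl$. By the singular value decomposition, every matrix $X$ can be written as $\sum_kc_kP_k$, where $P_k$ is a partial isometry of rank $k$ and $c_k=s_k(X)-s_{k+1}(X)\ge0$, with $s_{n+1}(X):=0$. Moreover,
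\[
\sum_kc_kY_k=\sum_iy_is_i(X)\le\|X\|_E.
\]
Suppose that a linear map $T$ satisfies
\begin{equation}\label{eq:criterion}
\KF{TP}l\lesssim\sqrt n\,Y_kZ_l\qquad(1\le l\le n)
\end{equation}
for every partial isometry $P$ of rank $k\le m$. Dominance gives $\|TP\|_F\lesssim\sqrt n\,Y_k$, and therefore $\|TX\|_F\lesssim\sqrt n\,\|X\|_E$ for every $X$ of rank at most~$m$.

Let $k_0$ and $k_1$ be the first indices $k$ at which $\sum_{i\le k}y_i^2$ is at least $\frac12$ and $\frac34$, respectively. Each of the intervals $[1,k_0]$, $[k_0,k_1]$ and $[k_1,n]$ then satisfies the hypothesis of Lemma~\ref{lem:sums} for $y$. Define $l_0$ and $l_1$ in the same way from $z$. We say that the ordered pair $(E,F)$ is \emph{low} if $k_0l_0\le n$. The same construction, with its own normalization and contact vectors, applies to the pair $(F,E)$.

\smallskip\noindent
2) \emph{Both $(E,F)$ and $(F,E)$ are low.} We show that the identity has distortion $O(\sqrt n)$. For $j\le q=\sqrt n$, Lemma~\ref{lem:sums} and the inequality $k_0l_0\le n$ give
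\[
Y_jZ_j\gtrsim\min\bigl(1,j/\sqrt{k_0}\bigr)\min\bigl(1,j/\sqrt{l_0}\bigr)\ge j/\sqrt n.
\]
Taking $j=\min(k,l)$, we see that the identity satisfies~\eqref{eq:criterion} for $k\le q$. Call a vector sparse if it has at most $q$ non-zero coordinates. Since $Q\ge1$ by~\eqref{eq:normalization}, we obtain
\begin{equation}\label{eq:Q}
Q(x)/Q(x')\lesssim\sqrt n
\end{equation}
whenever $x$ is sparse. This inequality does not depend on the normalization of the norms. Since $(F,E)$ is low, it also holds whenever $x'$ is sparse. By Lemma~\ref{lem:flat}, it holds as well when $x$ and $x'$ are both constant on $\{1,\dots,q\}$.

Any $x\in\cD_n$ is the sum of the sparse vector $(x-x_q)_+$ and the vector $\min(x,x_q)$, which is constant on $\{1,\dots,q\}$. Both pieces lie in $\cD_n$ and are coordinatewise smaller than $x$. Hence $Q(x)$ is at most twice the largest value of $Q$ on a non-zero piece of $x$, and the same is true of $1/Q$. Thus~\eqref{eq:Q} holds for all non-zero $x,x'\in\cD_n$.

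\smallskip\noindent
3) \emph{One of the pairs is not low.} By symmetry, assume that it is $(E,F)$, so that $k_0l_0>n$. Replacing $(E,F)$ by $(F^*,E^*)$ preserves the distance and~\eqref{eq:normalization}, and exchanges $y$ with $z$. We may therefore assume that $k_1\le l_1$. By Lemma~\ref{lem:sums},
\begin{equation}\label{eq:YZ}
Y_{k_1}\gtrsim\sqrt{k_0},\qquad \sqrt n\,Z_l\gtrsim\min\bigl(l,\sqrt{nl_1}\bigr).
\end{equation}
The vector $(y_1,\dots,y_{k_1},0,\dots,0)$ has Euclidean norm at least $\frac12$. Let $\sigma$ be its normalization, and let $T$ be given by Theorem~\ref{thm:profile}. Then
\begin{equation}\label{eq:rankone}
\KF{TX}k\lesssim Y_{\min(k,k_1)}
\end{equation}
for every normalized rank-one matrix $X$.

Let $P$ be a partial isometry of rank $k$. Since $T$ is self-adjoint,
\[
\|TP\|_\infty=\sup_X|\langle P,TX\rangle|\le\sup_X\KF{TX}k\lesssim Y_k,
\]
where $X$ ranges over the normalized rank-one matrices. Next we bound the trace norm. If $k\le k_1$, we write $P$ as a sum of $k$ such matrices, and~\eqref{eq:rankone} gives
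\[
\|TP\|_1\lesssim kY_{k_1}\le k_1Y_k\le\sqrt{nl_1}\,Y_k.
\]
If $k>k_1$, we use the bound on $S_2$, the inequality $k_0l_1>n$ and~\eqref{eq:YZ}:
\[
\|TP\|_1\le\sqrt n\,\|TP\|_2\lesssim n\le\sqrt{nl_1k_0}\lesssim\sqrt{nl_1}\,Y_k.
\]
In both cases,
\[
\KF{TP}l\le\min\bigl(l\|TP\|_\infty,\|TP\|_1\bigr)\lesssim Y_k\min\bigl(l,\sqrt{nl_1}\bigr)\lesssim\sqrt n\,Y_kZ_l.
\]
So~\eqref{eq:criterion} holds for all $k$, and $\|T\colon S_E\to S_F\|\lesssim\sqrt n$. Finally, by~\eqref{eq:normalization},
\[
\|T^{-1}X\|_E\le\|T^{-1}X\|_2\le K\|X\|_2\le K\|X\|_F.\qedhere
\]
\end{proof}

\section{Bounds on the random operators}\label{sec:random}

In this section $(N,n)$ is regular, with $n=q^2$. We identify $\cM_{N,n}(\C)$ with $H:=\C^N\otimes\C^n$, the tensor $u\otimes v$ corresponding to $uv^{\mathsf T}$. A \emph{Gaussian matrix of variance $t$} is a matrix with independent, centered, rotation invariant complex Gaussian entries of variance~$t$.

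Let $\cR\subset[1,q]$ be a non-empty set of powers of two, and for each $r\in\cR$ let $\theta_r\in(0,1]$ be a multiple of $1/q$. For $r\in\cR$ and $1\le i\le r$, take independent Gaussian matrices
\[
a_{r,i}\in\cM_{N,\theta_rN}(\C)\quad\text{and}\quad b_{r,i}\in\cM_{n,\theta_rn}(\C),
\]
of variances $1/N$ and $1/n$ respectively. With $H_r:=\C^{\theta_rN}\otimes\C^{\theta_rn}$, define
\begin{equation}\label{eq:T}
W_{r,i}:=\frac{a_{r,i}\otimes b_{r,i}}{\sqrt r}\colon H_r\to H,\qquad
T_r:=\sum_{i\ne j}W_{r,i}W_{r,j}^*,\qquad T:=\sum_{r\in\cR}T_r.
\end{equation}
The operator $T$ is self-adjoint. We first describe its action on rank-one matrices.

\begin{proposition}[Images of rank-one matrices]\label{prop:kyfan}
With probability at least $\frac34$, the inequality
\[
\KF{T_r(u\otimes v)}k\lesssim\theta_r\min\Bigl(\frac kr,r\Bigr)+\min\Bigl(\frac kr,1\Bigr)
\]
holds for all $r\in\cR$, all $k\le n$ and all unit vectors $u\in\C^N$, $v\in\C^n$.
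\end{proposition}

\begin{proof}
Fix $r$ and omit it from the indices. Put $w(k):=\theta\min(k,r^2)+\min(k,r)$, and define a norm on the operators of $H$ by
\[
\cN(L):=\sup_{k,u,v}\frac{r\,\KF{L(u\otimes v)}k}{w(k)}.
\]
It is enough to prove that $(\E\,\cN(T_r)^n)^{1/n}\lesssim1$. Indeed, Markov's inequality then gives $\cN(T_r)\lesssim1$ outside an event of probability $4^{-n}$, and there are at most $n$ values of~$r$.

\smallskip\noindent
1) \emph{Decoupling.} We use the standard argument, see \cite[Section~6.1]{Vershynin}. Let $a_j',b_j',W_j'$ be independent copies of the matrices above. If $I$ is a uniformly random subset of $\{1,\dots,r\}$, then $T_r=4\,\E_I\sum_{i\in I,\,j\notin I}W_iW_j^*$. For fixed $I$, the last sum has the same law as $\sum_{i\in I,\,j\notin I}W_iW_j'^*$. This is a conditional expectation of $T':=\sum_{i,j}W_iW_j'^*$, because the factors are independent and centered. Jensen's inequality yields
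\begin{equation}\label{eq:decoupling}
\E\,\cN(T_r)^n\le4^n\,\E\,\cN(T')^n.
\end{equation}

Let $U(u)$ be the $N\times r^2$ matrix with columns $a_ia_j'^*u$, and let $V(v)$ be the $n\times r^2$ matrix with columns $b_ib_j'^*v$. Then $T'(u\otimes v)=r^{-1}U(u)V(v)^{\mathsf T}$. Consider the norms $\KF U{k,2}:=(\sum_{i\le k}s_i(U)^2)^{1/2}$. Horn's inequality \cite[Theorem~IV.2.5]{Bhatia} and the Cauchy--Schwarz inequality give
\[
\KF{UV^{\mathsf T}}k\le\sum_{i\le k}s_i(U)s_i(V)\le\KF U{k,2}\KF V{k,2}.
\]
With $\|U\|_w:=\max_{k\le n}\KF U{k,2}/\sqrt{w(k)}$, we obtain
\begin{equation}\label{eq:product}
\cN(T')\le\sup_u\|U(u)\|_w\cdot\sup_v\|V(v)\|_w,
\end{equation}
and the two factors are independent.

\smallskip\noindent
2) \emph{A fixed vector.} Fix a unit vector $u$. The $\theta N\times r$ matrix $\Xi$ with columns $a_j'^*u$ is Gaussian of variance $1/N$. As $r\le q\le\theta N$, we can write $\Xi=P|\Xi|$, where $P\colon\C^r\to\C^{\theta N}$ is an isometry. Then
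\[
U(u)=[a_1\Xi,\dots,a_r\Xi]=G\,(\Id_r\otimes|\Xi|),\qquad G:=[a_1P,\dots,a_rP].
\]
Conditionally on $\Xi$, the $N\times r^2$ matrix $G$ is Gaussian of variance $1/N$. In particular, it is independent of~$\Xi$. Define
\[
\Phi(\Xi):=\max_{j\le r}\frac{\KF\Xi{j,2}}{\sqrt{\theta j+1}}.
\]
The singular values of $\Id_r\otimes|\Xi|$ are those of $\Xi$, each repeated $r$ times. For $k\le r$, the sum of the squares of the first $k$ of them is $k\,s_1(\Xi)^2\le2k\,\Phi(\Xi)^2$. For $r<k\le r^2$, it is at most
\[
r\,\KF\Xi{\lceil k/r\rceil,2}^2\le(2\theta k+r)\,\Phi(\Xi)^2.
\]
For $k\ge r^2$ it no longer depends on $k$. Therefore
\[
\|U(u)\|_w\le\sqrt2\,\|G\|_\infty\,\Phi(\Xi).
\]

An $m\times m'$ Gaussian matrix of variance $1/N$ has expected operator norm $\lesssim(\sqrt m+\sqrt{m'})/\sqrt N$. Since $r^2\le N$ and $r\le\theta N$, this gives $\E\|G\|_\infty\lesssim1$ and $\E\,\Phi(\Xi)\le\theta^{-1/2}\,\E\|\Xi\|_\infty\lesssim1$. Both $\|\cdot\|_\infty$ and $\Phi$ are norms dominated by $\|\cdot\|_2$, hence are $1$-Lipschitz. By Gaussian concentration, the $L^N$ norms of $\|G\|_\infty$ and $\Phi(\Xi)$ are also bounded by a universal constant. By independence,
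\[
\bigl(\E\|U(u)\|_w^N\bigr)^{1/N}\lesssim1.
\]

\smallskip\noindent
3) \emph{All vectors.} The unit sphere of $\C^N$ has a $\frac12$-net with at most $25^N$ points. Since $u\mapsto\|U(u)\|_w$ is a seminorm, its supremum on the sphere is at most twice its maximum on the net. It follows that $\sup_u\|U(u)\|_w$ is bounded in $L^N$, and hence in $L^n$, by a universal constant. The same argument with $n$ in place of $N$ bounds $\sup_v\|V(v)\|_w$ in $L^n$. We conclude with~\eqref{eq:decoupling} and~\eqref{eq:product}.
\end{proof}

We turn to the invertibility of $T$, for which we need the following result.

\begin{theorem}[Haagerup--Thorbj\o rnsen, \cite{HT}]\label{thm:HT}
Let $c\ge1$, and let $B_1,\dots,B_J$ be matrices of the same size such that $\sum_jB_j^*B_j=c\,\Id$ and $\sum_jB_jB_j^*\preceq\Id$. Let $G_1,\dots,G_J$ be independent $m\times m$ Gaussian matrices of variance $1/m$, and let $L:=\sum_jG_j\otimes B_j$. Then, for $0\le t\le m/(2c)$ and for either choice of sign,
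\[
\E\exp(\pm tL^*L)\preceq\exp\Bigl(\pm(\sqrt c\pm1)^2\,t+(c+1)^2\,\frac{t^2}m\Bigr)\Id.
\]
\end{theorem}

\begin{corollary}[Almost isometries]\label{cor:HT}
Let $L=\sum_jG_j\otimes B_j$, with $G_j$ as above and arbitrary coefficients $B_j$, be defined on a space of dimension $M$. Assume that
\[
0.9\,\Id\preceq\E L^*L\preceq1.1\,\Id\qquad\text{and}\qquad\E LL^*\preceq\tfrac1{200}\Id.
\]
Then $\frac12\Id\preceq L^*L\preceq2\,\Id$ with probability at least $1-2Me^{-m/100}$.
\end{corollary}

\begin{proof}
We have $\E L^*L=\Id\otimes\sum_jB_j^*B_j$ and $\E LL^*=\Id\otimes\sum_jB_jB_j^*$. Hence Theorem~\ref{thm:HT} applies to $\tilde L:=10\,L(\E L^*L)^{-1/2}$ with $c=100$. Take $t=m/1000$ and apply Markov's inequality to the traces of the exponentials. The probability that $\tilde L^*\tilde L$ has an eigenvalue outside $[60,150]$ is at most
\[
M\bigl(e^{-29t}+e^{-21t}\bigr)\,e^{101^2t^2/m}\le2Me^{-m/100}.
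\]
On the complementary event, $0.54\,\Id\preceq L^*L\preceq1.65\,\Id$.
\end{proof}

\begin{proposition}[Spectral gap]\label{prop:gap}
There are universal constants $\delta\in(0,\frac1{25}]$, $R\ge1$ and $q_0$ with the following property. Assume that $q\ge q_0$, that $\min\cR\ge R$, and that
\[
\rho:=\sum_{r\in\cR}\theta_r^2\in[\delta^2,2\delta^2].
\]
Then, with probability at least $\frac34$, the spectrum of $T$ lies in $[-2\rho,-\rho/2]\cup[\frac14,2]$.
\end{proposition}

\begin{proof}
1) \emph{The matrices $b_{r,i}$.} Let $g_j$ be independent standard Gaussian vectors of $\C^p$, let $\lambda_j\ge0$, and let $t\ge p$. Bernstein's inequality, applied to the quadratic form on a $\frac14$-net of the sphere (see \cite[Sections~2.8 and~4.4]{Vershynin}), shows that
\begin{equation}\label{eq:bernstein}
\Bigl\|\sum_j\lambda_j(g_jg_j^*-\Id)\Bigr\|_\infty\lesssim\sqrt t\,\|\lambda\|_2+t\,\|\lambda\|_\infty
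\end{equation}
with probability at least $1-2e^{-t}$.

Apply this to the rows of $b_{r,i}$, with $p=\theta_rn$, all weights equal to $1/n$, and $t=2\delta n\ge p$. The right-hand side is $\sqrt{2\delta}+2\delta$. There are at most $2q$ pairs $(r,i)$, so we can fix $\delta$ such that
\begin{equation}\label{eq:b1}
\|b_{r,i}^*b_{r,i}-\Id\|_\infty\le0.1\qquad\text{for all }r,i
\end{equation}
with probability at least $1-4qe^{-2\delta n}$.

Next, let $\Gamma:=\sum_r(\theta_r/r)\sum_ib_{r,i}b_{r,i}^*$, whose mean is $\rho\,\Id$. Apply~\eqref{eq:bernstein} to the columns of all the $b_{r,i}$, with $t=p=n$. The weight $\theta_r/(rn)$ occurs $r\theta_rn$ times, so the right-hand side is at most $\sqrt{\rho/R}+1/R$. We can fix $R\ge220/\delta^2$ such that
\begin{equation}\label{eq:b2}
\|\Gamma-\rho\,\Id\|_\infty\le0.1\,\rho
\end{equation}
with probability at least $1-2e^{-n}$.

\smallskip\noindent
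2) \emph{The matrices $a_{r,i}$.} Condition on matrices $b_{r,i}$ satisfying~\eqref{eq:b1} and~\eqref{eq:b2}, and write $\E_a$ for the remaining expectation. Let $A\colon\bigoplus_rH_r\to H$ be the row operator with entries $\sum_iW_{r,i}$, and let $B\colon\bigoplus_{r,i}H_r\to H$ be the row operator with entries $W_{r,i}$. Then
\[
T=AA^*-BB^*.
\]
Put $m:=N/q\ge q$. Since $q\theta_r$ is an integer, each $a_{r,i}$ consists of independent $m\times m$ Gaussian blocks. Thus $A$ and $B^*$ have the form considered in Corollary~\ref{cor:HT}. Their domains have dimension at most $Nn\le m^4$. Since $\E a_{r,i}^*a_{r,i}=\Id$ and $\E a_{r,i}a_{r,i}^*=\theta_r\Id$, we find
\begin{gather*}
\E_aAA^*=\E_aBB^*=\Id\otimes\Gamma,\\
\E_aA^*A=\bigoplus_r\Bigl(\Id\otimes\frac1r\sum_ib_{r,i}^*b_{r,i}\Bigr),\qquad
\E_aB^*B=\bigoplus_{r,i}\Bigl(\Id\otimes\frac1r\,b_{r,i}^*b_{r,i}\Bigr).
\end{gather*}
Our choices ensure that $1.1\rho\le\frac1{200}$ and $1.1/(\rho R)\le\frac1{200}$. So Corollary~\ref{cor:HT} applies to $A$ and to $\rho^{-1/2}B^*$. With conditional probability at least $1-4m^4e^{-m/100}$,
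\[
\tfrac12\Id\preceq A^*A\preceq2\,\Id\qquad\text{and}\qquad\tfrac\rho2\Id\preceq BB^*\preceq2\rho\,\Id.
\]
On this event, the eigenvalues of $AA^*$ lie in $\{0\}\cup[\frac12,2]$. By the min-max principle, subtracting $BB^*$ lowers each ordered eigenvalue by an amount between $\rho/2$ and $2\rho\le\frac14$. This locates the spectrum of $T$. The total failure probability is at most $\frac14$ if $q_0$ is large enough.
\end{proof}

\section{Construction of the isomorphisms}\label{sec:proofs}

\subsection{Operators with a prescribed profile}

It remains to choose $\cR$ and the numbers $\theta_r$ so that the bounds of Proposition~\ref{prop:kyfan} add up to $O(\KF\sigma k)$. The term $\min(k/r,1)$ carries no factor $\theta_r$, so we cannot use all the dyadic scales. The next lemma, proved in Section~\ref{sec:scales}, selects enough of them.

\begin{lemma}[Choice of the scales]\label{lem:scales}
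For every $R\ge1$ there is a constant $C_R$ such that every $\sigma\in\cD_n$ with $\|\sigma\|_2=1$ satisfies one of the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $\sigma_1\ge1/C_R$;
\item there are a set $\cR\subset[R,\sqrt n]$ of powers of two and weights $\tau_r>0$ with $\sum_{r\in\cR}\tau_r^2=1$ such that, for all $k\le n$,
\[
\sum_{r\in\cR}\Bigl[\tau_r\min\Bigl(\frac kr,r\Bigr)+\min\Bigl(\frac kr,1\Bigr)\Bigr]\le C_R\KF\sigma k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $\delta,R,q_0$ be the constants of Proposition~\ref{prop:gap}. We may assume that $q_0\ge9/\delta^2$. If $\sigma_1$ is bounded below by a universal constant, then $T=\Id$ has the required properties. This covers case~(i) of Lemma~\ref{lem:scales}. It also covers the case $q<q_0$, because $\sigma_1\ge1/q$.

Otherwise, take $\cR$ and $\tau_r$ as in case~(ii), and set $\theta_r:=\lceil\delta\tau_rq\rceil/q$. Then $\delta\tau_r\le\theta_r\le\delta\tau_r+1/q$. Since $\cR$ has at most $q$ elements,
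\[
\delta\le\sqrt\rho\le\delta+q^{-1/2}\le\sqrt2\,\delta.
\]
With probability at least $\frac12$, the operator $T$ of~\eqref{eq:T} satisfies the conclusions of both Propositions~\ref{prop:kyfan} and~\ref{prop:gap}. The second one gives assertion~(i) of the theorem. For assertion~(ii), note that $q^{-1}\min(k/r,r)\le\min(k/r,1)$, because $r\le q$. Hence, for all unit vectors $u,v$,
\[
\KF{T(u\otimes v)}k\lesssim\sum_{r\in\cR}\Bigl[\tau_r\min\Bigl(\frac kr,r\Bigr)+2\min\Bigl(\frac kr,1\Bigr)\Bigr]\le2C_R\KF\sigma k.\qedhere
\]
\end{proof}

\subsection{The complex case}

We pass to arbitrary formats by splitting the space. Suppose that $\cM_{N,n}(\F)=V_1\oplus\dots\oplus V_p$, and that the associated projections are contractions for both $\|\cdot\|_E$ and $\|\cdot\|_F$. Then
\begin{equation}\label{eq:split}
d(S_E,S_F)\le p^2\max_i\,d\bigl((V_i,\|\cdot\|_E),(V_i,\|\cdot\|_F)\bigr).
\end{equation}
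To check this, take the direct sum of optimal isomorphisms, each scaled so that its inverse has norm one. The hypothesis is satisfied by any partition of a matrix into rectangular blocks, since the projections have the form $X\mapsto PXP'$ with $P,P'$ orthogonal projections.

\begin{proof}[Proof of Theorem~\ref{thm:main}, case $\F=\C$]
Let $q:=\lfloor\sqrt n\rfloor$, $n_1:=q^2$ and $N_1:=q\lfloor N/q\rfloor\ge n_1$. Cut the matrices into blocks of sizes
\[
N_1\times n_1,\qquad (N-N_1)\times n_1,\qquad N\times(n-n_1),
\]
discarding the empty ones. The first format is regular, and Proposition~\ref{prop:reduction} applies to it. Matrices supported in one of the other two blocks have rank at most $2q$. On these blocks the identity has distortion at most $2q$, by Lemma~\ref{lem:flat} with $h=1$. We conclude with~\eqref{eq:split}.
\end{proof}

\subsection{The real case}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case $\F=\R$]
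On a single row or column, all unitarily invariant norms are proportional. By~\eqref{eq:split}, we may therefore assume that $N$ and $n$ are even. View a matrix $X$ as a real-linear map from $\C^{n/2}$ to $\C^{N/2}$, and let $J$ denote multiplication by $i$ on either space. The maps $X\mapsto\frac12(X\mp JXJ)$ are complementary projections onto the complex-linear and the antilinear maps, and they are contractions for every unitarily invariant norm.

The space of complex-linear maps, with the norm $\|\cdot\|_E$, is the unitary ideal on $\cM_{N/2,n/2}(\C)$ associated with the symmetric norm
\[
x\mapsto\|(x_1,x_1,\dots,x_{n/2},x_{n/2})\|_E.
\]
Composition with complex conjugation identifies it isometrically with the space of antilinear maps. The same holds for $F$. The result now follows from the complex case and~\eqref{eq:split}.
\end{proof}

\section{Selection of the dyadic scales}\label{sec:scales}

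\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Extend $\sigma$ by zeros and write $\Sigma_k:=\KF\sigma k$. In this proof, $r$ always denotes a power of two, and
\[
\alpha_r:=r\,\sigma_{r^2}.
\]
We call $r$ a scale if $\alpha_r>0$, which forces $r\le\sqrt n$. Comparing $\sigma_{r^2}$ with the coordinates of $\sigma$ on the intervals $[r^2,4r^2)$ and $(r^2/4,r^2]$, we get
\begin{equation}\label{eq:mass}
\frac13\le\sum_r\alpha_r^2\le\frac43.
\end{equation}
Also, by monotonicity,
\begin{equation}\label{eq:onescale}
\alpha_r\min(k/r,r)=\sigma_{r^2}\min(k,r^2)\le\Sigma_k.
\end{equation}
Put $\varepsilon:=\min(2^{-5},R^{-1/4})$.

Suppose first that $\alpha_r>\varepsilon$ for some $r$. If $r<R$, then $\sigma_1\ge\varepsilon/R$ and~(i) holds. If $r\ge R$, then~\eqref{eq:onescale} shows that~(ii) holds with $\cR=\{r\}$ and the constant $2/\varepsilon$. From now on we assume that $\alpha_r\le\varepsilon$ for all~$r$.

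\smallskip\noindent
1) \emph{Steep scales.} Call a scale $r$ steep if $\alpha_{2r}^2\le2\alpha_r^2$, that is, if $\sigma_{4r^2}\le\sigma_{r^2}/\sqrt2$. Any other scale satisfies $\alpha_r^2\le\frac12\alpha_{2r}^2$. Hence the steep scales carry at least half of the sum in~\eqref{eq:mass}:
\begin{equation}\label{eq:steepmass}
\sum_{r\text{ steep}}\alpha_r^2\ge\frac16.
\end{equation}
The numbers $\sigma_{r^2}$ decrease at least by a factor $\sqrt2$ from one steep scale to the next. Therefore
\begin{equation}\label{eq:steep}
\sum_{r\text{ steep}}\alpha_r\min\Bigl(\frac kr,r\Bigr)
\le\sum_{r^2\le k}r^2\sigma_{r^2}+\frac{k\sigma_k}{1-2^{-1/2}}\le5\,\Sigma_k,
\end{equation}
where we used that the first sum on the right is at most $\frac43\Sigma_k$.

\smallskip\noindent
2) \emph{Good scales.} Call a scale $r$ good if $\alpha_r^2\Sigma_r\ge1$, and bad otherwise. Fix an integer $h\ge5$, and suppose that there are $M\ge1$ bad scales with $2^{-h-1}<\alpha_r\le2^{-h}$. Let $r$ be the largest of them, and let $r'$ be the $\lceil M/2\rceil$-th in increasing order. Both $r'$ and $r/r'$ are at least $2^{M/2-1}$. By~\eqref{eq:onescale}, applied to the scale $r'$ with $k=r$,
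\[
1>\alpha_r^2\Sigma_r\ge\alpha_r^2\,\alpha_{r'}\min(r/r',r')\ge2^{-3h-3}\,2^{M/2-1}.
\]
So $M\le6h+8$, and
\begin{equation}\label{eq:badmass}
\sum_{r\text{ bad}}\alpha_r^2\le\sum_{h\ge5}(6h+8)\,4^{-h}<\frac1{12}.
\end{equation}

\smallskip\noindent
3) \emph{Conclusion.} Let $\cR$ be the set of scales that are both steep and good. By~\eqref{eq:steepmass} and~\eqref{eq:badmass}, $\sum_{r\in\cR}\alpha_r^2\ge\frac1{12}$. Let $(\tau_r)_{r\in\cR}$ be the unit vector proportional to $(\alpha_r)_{r\in\cR}$, so that $\tau_r\le4\alpha_r$. Every $r\in\cR$ satisfies
\[
\sqrt r\ge\Sigma_r\ge\alpha_r^{-2}\ge\varepsilon^{-2}\ge\sqrt R.
\]
In particular $\cR\subset[R,\sqrt n]$, and $\Sigma_r\ge1$ for $r\in\cR$.

Fix $k\le n$. By~\eqref{eq:mass}, the number of $r\in\cR$ with $r\le k$ is at most
\[
\sum_{r\in\cR,\ r\le k}\alpha_r^2\Sigma_r\le\frac43\,\Sigma_k.
\]
If $\cR$ has elements larger than $k$, let $r_*$ be the smallest one. Then
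\[
\sum_{r\in\cR,\ r>k}\frac kr\le\frac{2k}{r_*}\le\frac{2\Sigma_k}{\Sigma_{r_*}}\le2\,\Sigma_k.
\]
Thus $\sum_{r\in\cR}\min(k/r,1)\le4\Sigma_k$. Together with~\eqref{eq:steep}, this proves~(ii) with the constant~$24$.
\end{proof}

\end{document}
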